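# Complexity of Hospitals/Residents with Ties and Resident Lists of Length Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study maximum-cardinality weakly stable matchings in the Hospitals/Residents problem with Ties when every resident lists at most two hospitals. Irving, Manlove, and O'Malley (2009) gave a polynomial-time algorithm for unit capacities and asked about general capacities. We show that the problem is NP-hard and has no polynomial-time approximation scheme unless P = NP. This holds already for capacities at most two, hospital lists of length at most four, and ties on one side only. We determine exactly which types of hospitals cause the hardness, and this completes the classification of the problem by list lengths. We also prove W[1]-hardness for the number $m$ of hospitals, and we show that the running time $n^{O(m)}$ is optimal under the Exponential-Time Hypothesis. On the positive side, we give a polynomial-time $\frac43$-approximation and a fixed-parameter approximation scheme for the parameter $m$.

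**Keywords.** Stable matching, ties, capacities, bounded preference lists, complexity dichotomy, W[1]-hardness, approximation

## 1 Introduction

Many-to-one stable matching is the standard model for assigning doctors to hospitals and pupils to schools [11, 20]. Each resident ranks some hospitals, and each hospital has a capacity and ranks its applicants. A matching is stable if no resident and hospital would both strictly gain by being matched to each other. With strict preferences, all stable matchings have the same size. With ties, their sizes can differ, and finding a largest one is NP-hard [21]. This is the setting of Hospitals/Residents with Ties (HRT), in which we study two problems.

> **Max-HRT**
> *Input:* Residents and hospitals with preference lists that may contain ties, and a capacity for each hospital.
> *Task:* Find a stable matching of maximum cardinality.

> **Perfect-HRT**
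> *Input:* As for Max-HRT.
> *Task:* Decide whether some stable matching matches every resident.

Every algorithm for Max-HRT also solves Perfect-HRT. The special case of Max-HRT in which all capacities are one is called Max-SMTI.

In applications, residents tend to submit short lists, while hospitals rank many applicants. Irving, Manlove, and O'Malley [16] therefore studied bounds on the list lengths. Write $(p,q)$-Max-HRT for the case in which resident lists have length at most $p$ and hospital lists have length at most $q$. They proved that $(2,\infty)$-Max-SMTI is polynomial-time solvable and that $(3,3)$-Max-SMTI is NP-hard. They asked whether their algorithm extends to $(2,\infty)$-Max-HRT or whether that problem is NP-hard. The usual way of removing capacities, which splits a hospital into single seats, does not help because it lengthens the residents' lists. To our knowledge, the question has remained open. We answer it here.

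**Related Work.** The best known constant approximation factor for Max-HRT is $\frac32$ [17, 22]. It is optimal under the Small Set Expansion Hypothesis [9]. If only one side has ties, then the factor $1+\frac1e\approx1.368$ of Lam and Plaxton [19] applies after splitting hospitals. For Max-SMTI with ties of size at most $L$, Koenemann et al. [18] obtain the factor $\frac{3L-2}{2L-1}$. Miyazaki and Tamaki [23] recently gave a single-exponential exact algorithm for Max-SMTI.

On the parameterized side, Max-SMTI is fixed-parameter tractable for the vertex cover number of the acceptability graph [1] and W[1]-hard for its treewidth [14]. Boehmer and Heeger [6] studied the number of hospitals as a parameter for models with lower quotas.

Closest in technique is the work of Bredereck, Heeger, Knop, and Niedermeier [7]. They show that Max-SMTI is W[1]-hard for treedepth but fixed-parameter tractable for tree-cut width. Their reductions treat the rank of an agent's partner as an integer variable. Two lists in opposite orders force one such variable to rise when another falls, and pendant paths turn a rank into a number of matching edges. Related selection gadgets appear in [14].

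**Our Contributions.** We carry this use of ranks over to hospitals. The variable is now a hospital's *cutoff*, the worst rank that it admits. Residents with two hospitals take over the role of the parallel edges and pendant paths of [7]. The new feature is that moving a cutoff redirects many residents at once. Two hospitals with opposite lists can therefore select a vector, and the capacities of further hospitals can check a sum of such vectors. For resident lists of length at most two, we obtain the following results.

- Perfect-HRT is NP-hard and W[1]-hard for the number $m$ of hospitals. Under the Exponential-Time Hypothesis, it has no $f(m)\,n^{o(m)}$-time algorithm, where $n$ is the number of residents (Theorem 11). This matches the upper bound of Lemma 4.
- Call a hospital *steep* if its capacity $c$ is at least two and it ranks more than $c$ residents strictly above its last tie. Without steep hospitals, Max-HRT is polynomial-time solvable. Allowing any one steep type of hospital makes it NP-hard (Theorem 20). Table 1 shows the resulting classification by list lengths.
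- Max-HRT has no polynomial-time approximation scheme unless P = NP (Theorem 16), but it has a $\frac43$-approximation (Theorem 24). The latter improves on both factors $\frac32$ and $1+\frac1e$ for this class, with ties of any size on both sides.

We also give a fixed-parameter approximation scheme for the parameter $m$, which works for lists of any length (Theorem 25).

| | $q\le2$ | $q=3$ | $q\ge4$ |
|---|---|---|---|
| $p=1$ | P | P | P |
| $p=2$ | P | **P** (Thm. 19) | **NP-hard** (Cor. 17) |
| $p\ge3$ | P | NP-hard [16] | NP-hard [16] |

*Table 1. The complexity of $(p,q)$-Max-HRT. Bold entries are new. The first row is trivial, and the first column follows from [16]; see Corollary 21.*

## 2 Preliminaries

We write $[z]:=\{1,\dots,z\}$ and refer to [8] for parameterized complexity. The Exponential-Time Hypothesis (ETH) states that, for some $\delta>0$, 3-SAT with $\nu$ variables cannot be solved in time $O(2^{\delta\nu})$.

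### 2.1 Instances and Stability

An instance consists of $n$ residents, $m$ hospitals, a bipartite *acceptability graph* $G$ on them, and an integer capacity $c_h\ge0$ for each hospital $h$. Each agent $v$ partitions its neighborhood $N(v)$ into an ordered sequence of *ties*, which may be singletons. We write $\operatorname{rk}_v(x)=i$ if $x$ lies in the $i$-th tie, and $x\succ_v y$ if $\operatorname{rk}_v(x)<\operatorname{rk}_v(y)$. Hospitals with capacity zero or with an empty list can be deleted, and our algorithms assume that this has been done.

A *matching* $M$ is a set of edges that contains each resident at most once and each hospital $h$ at most $c_h$ times. We write $M(r)$ for the hospital of a resident $r$ and $M(h)$ for the set of residents at $h$.

A resident $r$ *desires* a hospital $h\in N(r)$ if $r$ is unmatched or $h\succ_r M(r)$. If moreover $r\succ_h r'$ for some $r'\in M(h)$, then $r$ has *justified envy* at $h$. The pair $\{r,h\}$ *blocks* $M$ if $r$ has justified envy at $h$, or if $r$ desires $h$ and $|M(h)|<c_h$. A matching without blocking pairs is (weakly) *stable*. It is *perfect* if it matches all residents. We denote the maximum size of a stable matching by $\mathrm{OPT}$.

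An instance has *short lists* if every resident lists at most two hospitals. In such an instance, $F_h$ denotes the set of residents who list two hospitals and strictly prefer $h$ to the other one. A member of $F_h$ desires $h$ unless he is matched to it, which gives the following.

**Observation 1.** *If $M$ is stable and $r\in F_h\setminus M(h)$, then $M(h)$ consists of $c_h$ residents of rank at most $\operatorname{rk}_h(r)$.*

**Definition 2.** The *type* of a hospital is its capacity together with the sequence of the sizes of its ties. A hospital $h$, and its type, is *steep* if $c_h\ge2$ and more than $c_h$ residents precede its last tie.

### 2.2 Semi-stable Matchings and Cutoffs

Call a matching *semi-stable* if no **matched** resident has justified envy. For maximizing the size, this weaker condition is enough. The proof combines deferred acceptance [11] with the vacancy chains of [5, 25].

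**Lemma 3.** *Given a semi-stable matching $M$, one can compute in polynomial time a stable matching of size at least $|M|$.*

*Proof.* We modify $M$ in two phases.

In the first phase, while some unmatched resident $r$ has justified envy, let $h$ be a hospital that $r$ likes best among those at which he has justified envy. Replace a worst member of $M(h)$ by $r$. This keeps the size of $M$. No hospital's worst assigned rank increases, so no other matched resident acquires justified envy. By the choice of $h$, resident $r$ has none either. The sum of $\operatorname{rk}_h(r)$ over all pairs of $M$ decreases, so the phase ends after at most $n^2$ steps. At that point nobody has justified envy.

In the second phase, while there is a blocking pair, its hospital $h$ has a free seat. Among the residents who desire $h$, move one of best rank, say $r$, to $h$. The size of $M$ does not decrease, and nobody starts to desire a new hospital. The only new pair is $\{r,h\}$, and no resident who desires $h$ is ranked above $r$. So there is still no justified envy. Each step improves one resident and harms none, so there are at most $|E(G)|$ steps. ∎

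Cutoffs are a standard way to describe stable matchings (see, e.g., [3]). A *cutoff vector* $\mathbf t$ specifies a rank $t_h$ for each hospital $h$. Let $G_{\mathbf t}$ be the subgraph of $G$ with all edges $\{r,h\}$ such that
$$\operatorname{rk}_h(r)\le t_h\qquad\text{and}\qquad \operatorname{rk}_{h'}(r)\ge t_{h'}\ \text{ for all } h'\succ_r h .$$
A maximum matching of $G_{\mathbf t}$ can be found by a flow computation.

**Lemma 4.** *Every matching in $G_{\mathbf t}$ is semi-stable. Every stable matching $M$ lies in $G_{\mathbf t}$, where $t_h$ is the worst rank in $M(h)$, or $1$ if $M(h)=\emptyset$. Consequently, Max-HRT can be solved in $n^m\cdot(n+m)^{O(1)}$ time.*

*Proof.* If a resident $r$ is matched in $G_{\mathbf t}$ and desires $h'$, then $\operatorname{rk}_{h'}(r)\ge t_{h'}$. All residents at $h'$ have rank at most $t_{h'}$, so $r$ has no justified envy there.

For the second statement, let $\{r,h\}\in M$. The first condition holds by the choice of $t_h$. The second holds because $r$ has no justified envy.

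The algorithm computes a maximum matching of $G_{\mathbf t}$ for every $\mathbf t$ and applies Lemma 3 to the largest one. ∎

## 3 W[1]-hardness of Perfect-HRT with Respect to the Number of Hospitals

We reduce from the following problem.

> **Vector Selection**
> *Input:* Nonempty finite sets $V_1,\dots,V_k\subseteq\mathbb N_0^d$ and a vector $\mathbf b\in\mathbb N_0^d$, with all numbers in unary.
> *Task:* Decide whether there are $\mathbf v_i\in V_i$ with $\mathbf v_1+\dots+\mathbf v_k=\mathbf b$.

Close variants are known to be W[1]-hard [12]. We include the standard arguments because we need this exact form.

**Lemma 5.** *Vector Selection is NP-hard and W[1]-hard for the parameter $k+d$. Assuming ETH, it cannot be solved in time $f(k+d)\,N^{o(k+d)}$, where $N$ is the input size.*

*Proof.* Multicolored Clique is NP-hard and W[1]-hard for the number of colors [8]. Number the vertices of an instance $1,\dots,\nu$, and use one coordinate $(i,j)$ for each ordered pair of distinct colors. We create the following sets, where unspecified entries are zero.

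- The set for color $i$ contains, for each vertex $u$ of color $i$, the vector with entry $u$ in all coordinates $(i,j)$.
- The set for two colors $\{i,j\}$ contains, for each edge $\{u,w\}$ with $u$ of color $i$ and $w$ of color $j$, the vector with entry $\nu-u$ at $(i,j)$ and entry $\nu-w$ at $(j,i)$.

If some set is empty, we have a no-instance. Otherwise, the selections with sum $(\nu,\dots,\nu)$ correspond exactly to the multicolored cliques.

For the last statement, we use 1-in-3-SAT. By the sparsification lemma [15] and Schaefer's linear-size reduction [24], ETH gives a $\delta>0$ such that instances with $\nu$ variables and clauses in total cannot be solved in time $O(2^{\delta\nu})$.

Fix $k$ and let $d:=k$. Split the variables into $k$ groups and the clauses into $k$ groups, each of size at most $\lceil\nu/k\rceil$. The set $V_i$ contains a vector for each assignment of the $i$-th variable group. The $j$-th entry of this vector has one base-4 digit for each clause of the $j$-th clause group. That digit is the number of literals of the clause which the partial assignment makes true. All digits of $\mathbf b$ are $1$.

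No carries occur in a sum, so the two instances are equivalent. Moreover, $N=O(k^2\,8^{\lceil\nu/k\rceil})$. For a sufficiently large constant $k$, the assumed algorithm would thus solve 1-in-3-SAT in time $O(2^{\delta\nu})$. ∎

The idea of the reduction is as follows. There are hospitals $D_a$, called *depots*, for $a\in A:=\{0,1,\dots,d,*\}$. For each set $V_i$, a selection gadget sends residents to the depots, in numbers that depend on a cutoff. The depots $D_1,\dots,D_d$ check the sum. The depot $D_0$ rules out cutoffs that do not represent a vector, and $D_*$ takes the remaining residents.

### 3.1 Switches

All ties in this section occur at switches. A *switch* is a hospital each of whose applicants lists exactly one other hospital. It can be built in two modes.

- In *hospital mode*, the switch ties all its applicants, and each applicant strictly prefers the switch to his other hospital.
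- In *resident mode*, the switch has an arbitrary strict list, and each applicant ties his two hospitals.

In hospital mode, a matched applicant can desire only the switch, which is indifferent. In resident mode, he desires nothing. Hence we have the following.

**Observation 6.** *In both modes, a matched applicant of a switch has no justified envy.*

### 3.2 Selection Gadget

Let $V=\{\mathbf v^1,\dots,\mathbf v^J\}\subseteq\mathbb N_0^d$. By listing a vector twice if necessary, assume $J\ge2$. We define a sequence $(\alpha_1,\beta_1),\dots,(\alpha_Z,\beta_Z)$ of pairs from $A\times A$ by concatenating $J-1$ blocks. Block $j$ consists of

1. the pair $(0,*)$,
2. for each $a\in[d]$, exactly $\mathbf v^{j+1}(a)$ copies of $(a,*)$ and $\mathbf v^j(a)$ copies of $(*,a)$, and
3. the pair $(*,0)$.

Let $x_1:=0$, and let $x_{j+1}$ be the last position of block $j$. We call $x_j$ the *boundary* of $\mathbf v^j$. For $0\le x\le Z$, define the *load vector*
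$$\mathbf w(x):=\sum_{z\le x}\mathbf e_{\alpha_z}+\sum_{z>x}\mathbf e_{\beta_z}\in\mathbb N_0^A ,$$
where $\mathbf e_a$ is the unit vector for $a$. We write $w_a(x)$ for its entries. Since $\mathbf w(z)-\mathbf w(z-1)=\mathbf e_{\alpha_z}-\mathbf e_{\beta_z}$, the construction gives the following.

**Observation 7.**

1. *The entries of $\mathbf w(x)$ sum to $Z$.*
2. *The difference $w_0(x)-w_0(0)$ is $0$ if $x$ is a boundary, and $1$ otherwise.*
3. *For all $a\in[d]$ and $j\in[J]$, we have $w_a(x_j)-w_a(0)=\mathbf v^j(a)-\mathbf v^1(a)$.*

The gadget for $V$ has three hospitals $T$, $P$, and $Q$, each of capacity $Z$, where $T$ is a switch. For each $z\in[Z]$, it has four residents $s_z$, $s'_z$, $f_z$, and $g_z$. Resident $s_z$ lists $T$ and $P$, and resident $s'_z$ lists $T$ and $Q$. The remaining preferences are
$$\begin{aligned}
f_z&:\ P\succ D_{\alpha_z}, &\qquad P&:\ s_1\succ\dots\succ s_Z\succ f_Z\succ f_{Z-1}\succ\dots\succ f_1,\\
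g_z&:\ Q\succ D_{\beta_z}, &\qquad Q&:\ s'_1\succ\dots\succ s'_Z\succ g_1\succ g_2\succ\dots\succ g_Z .
\end{aligned}$$
Thus $P$ and $Q$ rank the positions $1,\dots,Z$ in opposite orders, as in the vertex-selection gadget of [7].

**Lemma 8.** *A perfect stable matching sends at least $Z$ residents of the gadget to depots. If it sends exactly $Z$, then their numbers at the depots are given by $\mathbf w(x)$ for some $x$.*

*Proof.* The gadget has $4Z$ residents and $3Z$ seats, which proves the first statement. Only the residents $f_z$ and $g_z$ list depots.

If $f_z$ is at a depot, then by Observation 1 no $f_{z'}$ with $z'<z$ is at $P$. As the matching is perfect, all of them are at depots. So the $f$-residents at depots are $f_1,\dots,f_x$ for some $x$. In the same way, the $g$-residents at depots are $g_{y+1},\dots,g_Z$ for some $y$. If their total number is $Z$, then $x=y$. ∎

**Lemma 9.** *For each $x\in\{0,\dots,Z\}$, all residents of the gadget can be assigned so that $T$, $P$, and $Q$ are exactly full, the numbers sent to the depots are given by $\mathbf w(x)$, and none of these residents has justified envy.*

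*Proof.* For $z\le x$, assign $f_z$ to his depot, $s_z$ to $P$, $g_z$ to $Q$, and $s'_z$ to $T$. For $z>x$, assign $g_z$ to his depot, $s'_z$ to $Q$, $f_z$ to $P$, and $s_z$ to $T$. Each of $T$, $P$, and $Q$ receives one resident for each $z$.

By Observation 6, no $s_z$ or $s'_z$ has justified envy. A resident $f_z$ at a depot desires only $P$, which prefers all its assigned residents to him. The same holds for $g_z$ and $Q$. All other residents have their first choice. ∎

### 3.3 The Reduction

Given an instance of Vector Selection, we create one selection gadget for each $V_i$. Let $Z_i$ be its length, $\mathbf w^i$ its load vector, and $\mathbf v_i^1$ its first vector. Each depot ranks its applicants in an arbitrary strict order. The vector $\mathbf c\in\mathbb Z^A$ of depot capacities is given by
$$c_0:=\sum_{i}w^i_0(0),\qquad c_a:=\mathbf b(a)+\sum_i\bigl(w^i_a(0)-\mathbf v^1_i(a)\bigr)\ \text{ for } a\in[d],\qquad c_*:=\sum_iZ_i-\sum_{a=0}^dc_a .$$
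If an entry of $\mathbf c$ is negative, we output a fixed no-instance instead.

**Lemma 10.** *The Vector Selection instance has a solution if and only if $\mathbf c\ge\mathbf 0$ and the constructed instance has a perfect stable matching.*

*Proof.* For numbers $y_i\in\{0,\dots,Z_i\}$, consider the equation
$$\sum_{i=1}^k\mathbf w^i(y_i)=\mathbf c. \tag{1}$$
We apply Observation 7. Coordinate $0$ of (1) holds if and only if every $y_i$ is a boundary. In that case, coordinates $1,\dots,d$ hold if and only if the vectors of these boundaries sum to $\mathbf b$. Coordinate $*$ follows from the others, because the entries on both sides sum to $\sum_iZ_i$. Hence (1) is solvable if and only if the Vector Selection instance is.

Suppose that (1) holds. Then $\mathbf c\ge\mathbf 0$, and Lemma 9 gives a perfect semi-stable matching. By Lemma 3, there is a perfect stable matching.

Conversely, consider a perfect stable matching. By Lemma 8, gadget $i$ sends at least $Z_i$ residents to the depots. The depots have $\sum_iZ_i$ seats in total. So gadget $i$ sends exactly $Z_i$ residents, and every depot is full. The second statement of Lemma 8 now gives a solution of (1). ∎

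The constructed instance has short lists, $3k+d+2$ hospitals, and $4\sum_iZ_i$ residents. Its size is polynomial in the unary input size. Together with Lemma 5, this proves the following.

**Theorem 11.** *Perfect-HRT with short lists is NP-hard and W[1]-hard for the number $m$ of hospitals. Assuming ETH, it cannot be solved in time $f(m)\,n^{o(m)}$ for any function $f$. These statements hold if only hospitals have ties, and also if only residents have ties.*

**Remark 12.** The hospitals form a vertex cover of $G$. Placing all hospitals in one bag and each resident in a leaf bag of his own gives a tree-cut decomposition of width at most $\max\{m,2\}$. So, unless FPT = W[1], the fixed-parameter algorithms for Max-SMTI with respect to vertex cover number [1] and tree-cut width [7] do not extend to capacities.

## 4 NP-hardness of Max-HRT for Every Steep Hospital Type

The reduction of Section 3 uses large capacities and long hospital lists. We now show that two residents who must leave a hospital in a fixed order already suffice. We reduce from (2,2)-E3-SAT, in which every clause has exactly three literals and every literal occurs exactly twice.

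**Theorem 13** (Berman, Karpinski, and Scott [4]). *(2,2)-E3-SAT is NP-complete. For every sufficiently small $\varepsilon>0$, it is NP-hard to distinguish formulas with $K$ clauses in which at least $(1-\varepsilon)K$ clauses can be satisfied from those in which at most $(\frac{1015}{1016}+\varepsilon)K$ clauses can be satisfied.*

### 4.1 The Gadgets

Fix a steep type with capacity $c$ and list length $q$. Number the positions of the list $1,\dots,q$ in an order consistent with its ties. Since the type is steep, $c\ge2$ and position $c+1$ precedes the last tie. In particular, $q\ge c+2$.

For each clause, we create a switch of capacity two. Its three applicants are the *occurrence residents* of the clause, one for each of its literals. The other hospital of an occurrence resident for a literal $\ell$ is $L_\ell$.

For each literal $\ell$, the hospital $L_\ell$ has the fixed type. Its positions are filled as follows, where a *private* hospital has capacity one and a single applicant.

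| Position | Resident | List of the resident |
|---|---|---|
| $1,\dots,c-2$ | *anchors* | $L_\ell$ |
| $c-1,\ c$ | the two occurrence residents for $\ell$ | $L_\ell$ and a clause switch |
| $c+1$ | $a_\ell$ | $L_\ell\succ$ a private hospital |
| $c+2,\dots,q-1$ | *fillers* | a private hospital $\succ L_\ell$ |
| $q$ | $b_\ell$ | $L_\ell\succ X_x$, where $x$ is the variable of $\ell$ |

For each variable $x$, the hospital $X_x$ has capacity one and the list $b_x\succ b_{\neg x}$.

Note that $L_\ell$ strictly prefers $a_\ell$ to $b_\ell$. So $L_\ell$ can make room for an occurrence resident only by giving up $b_\ell$ first, and $b_\ell$ then needs the single seat of $X_x$.

### 4.2 The Reduction

The constructed instance consists of all these gadgets. We relate unmatched residents to unsatisfied clauses.

**Lemma 14.** *If a truth assignment leaves $u$ clauses unsatisfied, then some stable matching leaves at most $u$ residents unmatched.*

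*Proof.* Assign each anchor to his only hospital and each filler to his private hospital. For a false literal $\ell$, assign $a_\ell$ and $b_\ell$ to $L_\ell$. For a true literal $\ell$, assign them to their second choices.

For a satisfied clause, assign the occurrence resident of one true literal $\ell$ to $L_\ell$ and the other two to the switch. For an unsatisfied clause, assign two occurrence residents to the switch and leave the third unmatched. All capacities are respected.

Matched occurrence residents have no justified envy by Observation 6. The only other matched residents without their first choice are $a_\ell$ and $b_\ell$ for true literals $\ell$. For such a literal, $L_\ell$ holds only residents from positions $1,\dots,c$, and none of them is ranked below $a_\ell$ or $b_\ell$. So the matching is semi-stable, and Lemma 3 applies. ∎

**Lemma 15.** *If a stable matching $M$ leaves $u$ residents unmatched, then some truth assignment leaves at most $2u$ clauses unsatisfied.*

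*Proof.* Call a literal $\ell$ *open* if $L_\ell$ holds an occurrence resident. Call $\ell$ *intact* if $a_\ell$, $b_\ell$, and all anchors of $L_\ell$ are matched.

**Claim.** *If $\ell$ is open and intact, then $b_\ell$ is matched to $X_x$, where $x$ is the variable of $\ell$.*

*Proof of the claim.* Otherwise $b_\ell$ is at $L_\ell$. By Observation 1, so is $a_\ell$. Together with the $c-2$ anchors and an occurrence resident, this exceeds the capacity $c$. ◇

Let $u_1$ be the number of variables both of whose literals are open. Since $X_x$ has one seat, the claim shows that each such variable has a literal that is not intact. Let $u_2$ be the number of clauses without an open literal. Each such clause has an unmatched occurrence resident, because its switch has only two seats. These unmatched residents are all distinct, so $u_1+u_2\le u$.

Set $x$ to true if and only if the literal $x$ is open. An open literal is then false only if it is $\neg x$ for one of the $u_1$ variables above. These literals occur in at most $2u_1$ clauses. Hence at most $2u_1+u_2\le2u$ clauses are unsatisfied. ∎

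**Theorem 16.** *Fix a steep type. Consider instances with short lists in which every hospital either has this type or has capacity at most two and a list of length at most three. On these instances, Perfect-HRT is NP-hard. Moreover, there is a constant $\rho>1$ such that it is NP-hard to approximate Max-HRT within a factor of $\rho$.*

*Proof.* The first statement follows from Theorem 13 and Lemmas 14 and 15 with $u=0$.

A formula with $K$ clauses has $3K/2$ literals, so the instance has $n=3qK/2$ residents. In the first case of Theorem 13, Lemma 14 gives $\mathrm{OPT}\ge n-\varepsilon K$. In the second case, Lemma 15 gives $\mathrm{OPT}\le n-(\frac1{1016}-\varepsilon)K/2$. Since $q$ is fixed, a sufficiently small $\varepsilon$ gives a constant gap. ∎

A strict list of length four with capacity two is a steep type. For this type, all ties of the construction occur at the switches, which we may build in either mode. This answers the question of [16].

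**Corollary 17.** *$(2,4)$-Max-HRT is NP-hard to approximate within some constant factor greater than one, even if all capacities are at most two. This holds if only hospitals have ties, and also if only residents have ties.*

## 5 Max-HRT with Short Lists Is Polynomial-time Solvable Without Steep Hospitals

In this section, all instances have short lists. We show that only steep hospitals have a real choice of cutoff. For unit capacities, the cutoff used below corresponds to the initial deletion step in the algorithm of [16].

For a hospital $h$, write $F_h=\{r_1,r_2,\dots\}$ in order of nondecreasing rank. We define a set $K_h$ of *candidate cutoffs*.

- If at most $c_h$ residents precede the last tie of $h$, then $K_h$ contains only the last rank of $h$.
- Otherwise, $K_h$ contains $\operatorname{rk}_h(r_j)$ for all $j\le\min\{c_h,|F_h|\}$. If $|F_h|<c_h$, it also contains the last rank of $h$.

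In both cases $1\le|K_h|\le c_h$. If $h$ is not steep, then $|K_h|=1$.

**Lemma 18.** *Every stable matching $M$ lies in $G_{\mathbf t}$ for some $\mathbf t\in\prod_hK_h$.*

*Proof.* For each hospital $h$, we find $t_h\in K_h$ such that

1. every member of $M(h)$ has rank at most $t_h$, and
2. every member of $F_h$ with rank less than $t_h$ belongs to $M(h)$.

This suffices. If $\{r,h\}\in M$, then $\operatorname{rk}_h(r)\le t_h$ by condition 1. If moreover $h'\succ_r h$, then $r\in F_{h'}\setminus M(h')$, and condition 2 gives $\operatorname{rk}_{h'}(r)\ge t_{h'}$.

Suppose first that at most $c_h$ residents precede the last tie, so that $t_h$ is the last rank. Condition 1 is trivial. If some $r\in F_h\setminus M(h)$ preceded the last tie, then by Observation 1 so would $c_h$ further residents. This is impossible, so condition 2 holds.

For the other hospitals, we distinguish three cases.

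**Case 1:** Some $r_j$ with $j\le c_h$ is not in $M(h)$. Take the smallest such $j$ and set $t_h:=\operatorname{rk}_h(r_j)$. Condition 1 follows from Observation 1, and condition 2 from the minimality of $j$.

**Case 2:** We have $|F_h|\ge c_h$ and $M(h)=\{r_1,\dots,r_{c_h}\}$. Then $t_h:=\operatorname{rk}_h(r_{c_h})$ satisfies both conditions.

**Case 3:** We have $|F_h|<c_h$ and $F_h\subseteq M(h)$. Then the last rank satisfies both conditions. ∎

**Theorem 19.** *Max-HRT with short lists can be solved in time $\bigl(\prod_{h\text{ steep}}c_h\bigr)\cdot(n+m)^{O(1)}$. In particular, it can be solved in polynomial time if no hospital is steep.*

*Proof.* Compute a maximum matching of $G_{\mathbf t}$ for every $\mathbf t\in\prod_hK_h$. By Lemma 18, the largest of these matchings has size at least $\mathrm{OPT}$. It is semi-stable by Lemma 4, so Lemma 3 turns it into a maximum stable matching. ∎

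Theorems 16 and 19 together give the dichotomy.

**Theorem 20.** *Let $\Gamma$ be a set of hospital types that contains all types with capacity at most two and list length at most three. Consider Max-HRT with short lists and all hospital types in $\Gamma$. If $\Gamma$ contains no steep type, then the problem is polynomial-time solvable. Otherwise, it is NP-hard to approximate within some constant factor greater than one.*

**Corollary 21.** *$(p,q)$-Max-HRT is polynomial-time solvable if $p\le1$, if $q\le2$, or if $(p,q)=(2,3)$. In all other cases it is NP-hard.*

*Proof.* For $p\le1$, each hospital simply takes its best applicants up to its capacity. For $(p,q)=(2,3)$, Theorem 19 applies, because a steep hospital has at least four applicants.

For $q\le2$, a hospital with capacity at least two has room for all its applicants. Replace it by one private hospital for each applicant, at the same rank in that applicant's list. This preserves the stable matchings. The result is a Max-SMTI instance in which one side has lists of length at most two, and such instances are solvable in polynomial time [16].

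The remaining cases contain $(2,4)$-Max-HRT or $(3,3)$-Max-SMTI. These are NP-hard by Corollary 17 and by [16], respectively. ∎

## 6 Approximation Algorithms for Max-HRT

### 6.1 A 4/3-approximation for Short Lists

We show that Max-HRT with short lists is a maximum coverage problem in which each resident can be covered by at most two hospitals. It can then be rounded in the same way as Max-2-SAT and separable assignment problems [2, 10, 13].

Let $\mathcal S_h$ be the family of all sets $S\subseteq N(h)$ with $|S|\le c_h$ that satisfy the following condition: if $r\in F_h$ and $r\succ_h r'$ for some $r'\in S$, then $r\in S$.

**Lemma 22.** *If $M$ is stable, then $M(h)\in\mathcal S_h$ for all $h$. Conversely, given a set $S_h\in\mathcal S_h$ for each $h$, one can compute in polynomial time a stable matching of size at least $|\bigcup_hS_h|$.*

*Proof.* The first statement follows from Observation 1. For the second, assign each $r\in\bigcup_hS_h$ to a hospital that he likes best among those $h$ with $r\in S_h$. This respects the capacities.

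Suppose that a matched resident $r$ has justified envy at $h$. Then $r\in F_h$, and $h$ strictly prefers $r$ to a member of $S_h$. Hence $r\in S_h$, so $r$ was assigned to $h$, a contradiction. Thus the matching is semi-stable, and Lemma 3 applies. ∎

Let $\Pi_h$ be the convex hull of the incidence vectors of the sets in $\mathcal S_h$.

**Lemma 23.** *The polytope $\Pi_h$ has an extended linear formulation of polynomial size. For nonnegative weights on $N(h)$, a set of maximum weight in $\mathcal S_h$ can be found in polynomial time.*

*Proof.* For a rank $t$, let $F_h^{<t}$ be the set of members of $F_h$ with rank less than $t$. For each $t$ with $|F_h^{<t}|\le c_h$, define
$$\Pi_{h,t}:=\Bigl\{\mathbf x\in[0,1]^{N(h)}\ :\ x_r=1\text{ for } r\in F_h^{<t},\quad x_r=0\text{ if }\operatorname{rk}_h(r)>t,\quad \sum_rx_r\le c_h\Bigr\}.$$
Apart from bounds on the variables, this polytope has a single cardinality constraint, so it is integral. Its integer points belong to $\mathcal S_h$. Conversely, each $S\in\mathcal S_h$ lies in $\Pi_{h,t}$, where $t$ is the worst rank in $S$, or $1$ if $S=\emptyset$.

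Hence $\mathbf x\in\Pi_h$ if and only if $\mathbf x=\sum_t\mathbf x^t$ with $\mathbf x^t\in y_t\,\Pi_{h,t}$, $y_t\ge0$, and $\sum_ty_t=1$. These conditions are linear in the variables $\mathbf x^t$ and $y_t$.

To maximize the weight, try each $t$. Take $F_h^{<t}$ and add the heaviest remaining residents of rank at most $t$, up to the capacity. ∎

**Theorem 24.** *For instances with short lists, a stable matching of size at least $\frac34\mathrm{OPT}$ can be computed in deterministic polynomial time.*

*Proof.* Using Lemma 23, solve the linear program
$$\max\ \sum_{\{r,h\}\in E(G)}x_{rh}\qquad\text{subject to}\qquad (x_{rh})_{r\in N(h)}\in\Pi_h\ \text{ for all } h,\qquad \sum_{h\in N(r)}x_{rh}\le1\ \text{ for all } r .$$
By Lemma 22, its value is at least $\mathrm{OPT}$. Let $\mathbf x$ be an optimal solution, and define
$$\Phi(\mathbf x):=\sum_r\Bigl(1-\prod_{h\in N(r)}(1-x_{rh})\Bigr).$$
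A resident $r$ has at most two variables, and their sum $\sigma$ is at most $1$. So his term is at least $\sigma-\sigma^2/4\ge\frac34\sigma$. Hence $\Phi(\mathbf x)\ge\frac34\mathrm{OPT}$.

Now process the hospitals one at a time. With all other variables fixed in $[0,1]$, the function $\Phi$ is affine in the variables of $h$, with nonnegative coefficients. By Lemma 23, we can replace these variables by the incidence vector of a set $S_h\in\mathcal S_h$ without decreasing $\Phi$.

After the last hospital, $\Phi$ equals $|\bigcup_hS_h|$. Lemma 22 gives the desired matching. ∎

### 6.2 An Approximation Scheme for the Parameter Number of Hospitals

The reduction of Section 3 depends on placing each cutoff exactly. If a small loss is allowed, few cutoffs need to be tried. Here the lists may have any length.

**Theorem 25.** *For every $\varepsilon\in(0,1)$, a stable matching of size at least $(1-\varepsilon)\mathrm{OPT}$ can be computed in time $(2m/\varepsilon+2)^m\cdot(n+m)^{O(1)}$.*

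*Proof.* Let $\mu\ge1$ be the size of a maximum matching of $G$. Stable matchings are maximal, so $\mathrm{OPT}\ge\mu/2$. Let $\delta:=\lceil\varepsilon\mu/(2m)\rceil$.

Sort the list of each hospital by rank, and mark those positions $1,1+\delta,1+2\delta,\dots$ of the list that are at most $\mu+\delta$. Each list has at most $\mu/\delta+2\le2m/\varepsilon+2$ marked positions. For every cutoff vector that uses only ranks of marked positions, compute a maximum matching of the corresponding graph. Apply Lemma 3 to the largest one.

For the analysis, let $M$ be a maximum stable matching, with cutoff vector $\mathbf t$ as in Lemma 4. Fix a hospital $h$. By stability, every resident of rank less than $t_h$ is matched. So the tie of rank $t_h$ starts at a position at most $\mu+1$.

Let $j$ be the last marked position of rank at most $t_h$, and let $t'_h$ be its rank. If $t'_h<t_h$, then $j\le\mu$. In that case, position $j+\delta$ either lies beyond the end of the list, or is marked and has rank greater than $t_h$. In all cases, at most $\delta-1$ residents have a rank in $(t'_h,t_h]$.

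For every $h$, remove these residents from $M(h)$. Since $\mathbf t'\le\mathbf t$, the remaining matching lies in $G_{\mathbf t'}$. It has lost at most $m(\delta-1)\le\varepsilon\mu/2\le\varepsilon\,\mathrm{OPT}$ pairs. ∎

## 7 Conclusion

With two hospitals per resident, Max-HRT becomes NP-hard as soon as hospitals can be steep, and it is polynomial-time solvable otherwise. This settles the question of Irving, Manlove, and O'Malley and completes the classification by list lengths. For few hospitals, enumerating all cutoffs is optimal under ETH up to a constant factor in the exponent.

We have not determined the exact approximation threshold for short lists. Our lower bound is close to one, and we have no evidence that $\frac43$ is optimal. It would also be interesting to know whether a factor below $\frac32$ is possible when residents list three hospitals. The proof of Lemma 22 does not extend to that case, because a resident's claim on his second choice then depends on the decision of his first choice.

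## References

1. D. Adil, S. Gupta, S. Roy, S. Saurabh, M. Zehavi. Parameterized algorithms for stable matching with ties and incomplete lists. *Theoretical Computer Science* 723, 2018.
2. A. A. Ageev, M. I. Sviridenko. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. *Journal of Combinatorial Optimization* 8, 2004.
3. E. M. Azevedo, J. D. Leshno. A supply and demand framework for two-sided matching markets. *Journal of Political Economy* 124, 2016.
4. P. Berman, M. Karpinski, A. D. Scott. Approximation hardness of short symmetric instances of MAX-3SAT. ECCC TR03-049, 2003.
5. Y. Blum, A. E. Roth, U. G. Rothblum. Vacancy chains and equilibration in senior-level labor markets. *Journal of Economic Theory* 76, 1997.
6. N. Boehmer, K. Heeger. A fine-grained view on stable many-to-one matching problems with lower and upper quotas. WINE 2020; arXiv:2009.14171.
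7. R. Bredereck, K. Heeger, D. Knop, R. Niedermeier. Parameterized complexity of stable roommates with ties and incomplete lists through the lens of graph parameters. ISAAC 2019; full version on arXiv.
8. M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, S. Saurabh. *Parameterized Algorithms*. Springer, 2015.
9. S. Dudycz, P. Manurangsi, J. Marcinkowski. Tight inapproximability of minimum maximal matching on bipartite graphs and related problems. WAOA 2021.
10. L. Fleischer, M. X. Goemans, V. S. Mirrokni, M. Sviridenko. Tight approximation algorithms for maximum separable assignment problems. *Mathematics of Operations Research* 36, 2011.
11. D. Gale, L. S. Shapley. College admissions and the stability of marriage. *American Mathematical Monthly* 69, 1962.
12. R. Ganian, F. Klute, S. Ordyniak. On structural parameterizations of the bounded-degree vertex deletion problem. *Algorithmica* 83, 2021.
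13. M. X. Goemans, D. P. Williamson. New 3/4-approximation algorithms for the maximum satisfiability problem. *SIAM Journal on Discrete Mathematics* 7, 1994.
14. S. Gupta, S. Saurabh, M. Zehavi. On treewidth and stable marriage. arXiv:1707.05404, 2017.
15. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *Journal of Computer and System Sciences* 63, 2001.
16. R. W. Irving, D. F. Manlove, G. O'Malley. Stable marriage with ties and bounded length preference lists. *Journal of Discrete Algorithms* 7, 2009.
17. Z. Király. Linear time local approximation algorithm for maximum stable marriage. *Algorithms* 6, 2013.
18. J. Koenemann, K. Pashkovich, N. Tofigzade. Approximating stable matchings with ties of bounded size. arXiv:2005.05228, 2020.
19. C.-K. Lam, C. G. Plaxton. A (1+1/e)-approximation algorithm for maximum stable matching with one-sided ties and incomplete lists. SODA 2019.
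20. D. F. Manlove. *Algorithmics of Matching Under Preferences*. World Scientific, 2013.
21. D. F. Manlove, R. W. Irving, K. Iwama, S. Miyazaki, Y. Morita. Hard variants of stable marriage. *Theoretical Computer Science* 276, 2002.
22. E. McDermid. A 3/2-approximation algorithm for general stable marriage. ICALP 2009.
23. S. Miyazaki, S. Tamaki. A single-exponential time algorithm for the maximum-cardinality weakly stable matching problem with ties and incomplete lists. arXiv:2610.39764, 2026.
24. T. J. Schaefer. The complexity of satisfiability problems. STOC 1978.
25. Q. Wu, A. E. Roth. The lattice of envy-free matchings. *Games and Economic Behavior* 109, 2018.
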